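\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\alg}[1]{{\boldsymbol{#1}}}
\newcommand{\cl}[1]{{\mathsf{#1}}}
\newcommand{\refl}{\operatorname{R}}
\newcommand{\RM}{\mathbf{RM}}
\newcommand{\RMt}{\mathbf{RM}^{\mathbf{t}}}
\newcommand{\lo}{\mathtt{o}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lr}{\mathtt{r}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\lnn}{\mathtt{n}}
\newcommand{\gap}{\trianglelefteq}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Quasivarieties and the extensions of R-mingle]{Quasivarieties of semilinear De Morgan monoids and the extensions of R-mingle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
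Every quasivariety of Sugihara algebras, or of Sugihara monoids, is shown to be finitely based. Thus the relevance logic R-mingle has only countably many finitary extensions, and all of them are finitely axiomatizable and decidable. Two explicit rules are shown to form a basis for its admissible rules. The finite basis theorem comes from a dichotomy for varieties of negatively generated semilinear De Morgan monoids. Such a variety has $2^{\aleph_0}$ subquasivarieties if it contains two particular chains; otherwise, all of its subquasivarieties are finitely based.
\end{abstract}

\maketitle

\section{Introduction}

The main purpose of this paper is to settle the finite basis problem and the cardinality problem for quasivarieties of Sugihara algebras. We do so by working in a larger class of residuated structures, where the boundary between countably and uncountably many subquasivarieties can be located exactly.

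The motivation comes from the relevance logic $\RM$ (R-mingle) \cite{AB75}. Its finitary extensions, i.e., the consequence relations obtained by adding axioms and finitary rules, correspond to the quasivarieties of Sugihara algebras. For the version $\RMt$ with Ackermann's truth constant, they correspond to the quasivarieties of Sugihara monoids.

The \emph{axiomatic} extensions of $\RM$ were determined by Dunn in 1970 \cite{Dun70}: they form a countable chain, and the proper ones are finite-valued. Rules are harder to control. Confirming a conjecture of Tokarz, Blok and Dziobiak \cite{BD86} proved in 1986 that a quasivariety of Sugihara algebras has finitely many subquasivarieties iff it is generated by finitely many finite algebras. They also showed that the lattice of all quasivarieties of Sugihara algebras is not modular. Their theorem covers the extensions that have new theorems, but not those that add only admissible rules. Later work has identified the extensions with particular properties, concerning deduction theorems \cite{CD99}, maximality \cite{Kra22} or interpolation \cite{FK25}. As far as we know, it has remained open whether the whole lattice is countable, and whether its members are finitely based.

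Neighbouring results point in both directions. Every quasivariety of positive or of odd Sugihara monoids is a variety \cite{OR07,GR12}. On the other hand, Kleene algebras, which model the implication-free fragment of $\RM$, have $2^{\aleph_0}$ quasivarieties \cite{AD94}, and the admissible rules of the multiplicative fragment have no finite basis \cite{Met16}.

We prove that \emph{every} quasivariety of Sugihara algebras or Sugihara monoids is finitely based (Theorem~\ref{thm:sugihara}). Hence $\RM$ and $\RMt$ each have just $\aleph_0$ finitary extensions, all finitely axiomatizable and decidable (Corollary~\ref{cor:RM}). For the admissible rules we give an explicit basis of two rules (Theorem~\ref{thm:admissible}). Bases for some fragments were found by Metcalfe \cite{Met16}, and algebras that test admissibility in the finite-valued extensions by Cabrer and Priestley \cite{CP20}.

Sugihara monoids belong to the variety $\cl{N}$ of negatively generated semilinear De Morgan monoids, studied by Wannenburg and Raftery \cite{WR22}. We show that $\cl{N}$ has a smallest subvariety with uncountably many subquasivarieties, and that every quasivariety lying in a subvariety not containing this one is finitely based (Theorem~\ref{thm:dichotomy}).

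The proofs rest on the method by which epimorphisms are analysed in \cite{WR22}. There, the chains in $\cl{N}$ are decomposed by means of reflections and rigorous extensions, and homomorphisms between the idempotent constituents are shown to collapse an interval around the neutral element while embedding the rest. We use this approach to represent finite chains by words, finite algebras by trees, and homomorphisms by maps that skip certain nodes (Theorem~\ref{thm:maps}). A node can be skipped only if the branches leaving it can be accommodated elsewhere. This requirement turns out to be a `gap condition' of the kind introduced by H.~Friedman, and it yields a well-quasi-order precisely when branches of two competing kinds cannot both occur at arbitrary depths.

\section{Conventions}\label{sec:conventions}

All algebras have finite type, and $\omega=\{0,1,2,\dots\}$. The universe of $\alg{A}$ is $A$. If $h\colon\alg{A}\to\alg{B}$ is a homomorphism and $\theta$ is a congruence of $\alg{B}$, then $h^{-1}[\theta]$ denotes the congruence $\{\langle a,a'\rangle:\langle h(a),h(a')\rangle\in\theta\}$ of $\alg{A}$.

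A subquasivariety of a locally finite variety is determined by its finite members. A finite algebra belongs to the quasivariety generated by a class $\cl{K}$ iff it embeds into a product of members of $\cl{K}$. We also use the \emph{Chinese Remainder Theorem} \cite{KP01}: in an algebra whose congruences permute and form a distributive lattice, a finite system $x\equiv b_i\pmod{\theta_i}$ is solvable, provided that $b_i\equiv b_j\pmod{\theta_i\vee\theta_j}$ for all $i,j$.

An infinite sequence $q_0,q_1,\dots$ in a quasi-ordered set is \emph{bad} if there are no $i<j$ with $q_i\leqslant q_j$. A \emph{well-quasi-order} (wqo) is a quasi-order with no bad sequence. In a wqo, every upward closed set is generated by finitely many elements. Finite products and finite disjoint unions of wqos are wqos. By \emph{Higman's Lemma} \cite{Hig52}, so is the set of finite lists over a wqo, where one list is below another if it is dominated, term by term, by a sublist of the other.

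At one point we need \emph{better-quasi-orders} (bqos) \cite{NW65}, but only through the following facts. Every bqo is a wqo. Well-orders, finite quasi-orders and finite products of bqos are bqos. If $Q$ is a bqo, then so is its power set, under the relation
\begin{equation}\label{eq:smyth}
X\leqslant Y\iff\text{for each $y\in Y$ there exists $x\in X$ with $x\leqslant y$;}
\end{equation}
see \cite{Mar01}. These facts are not needed in the case of $\RM$ or $\RMt$.

\section{Finite Bases}\label{sec:bases}

The criterion below follows a familiar pattern. Well-quasi-orders were used to obtain finite axiomatizations by Fine \cite{Fin71}, and to count varieties of semilinear idempotent residuated lattices by Olson \cite{Ols12}. Rules that encode finite algebras go back to Citkin \cite{Cit77}. A finite basis theorem for the finitary extensions of the modal logic $\mathbf{S4.3}$ appears in \cite{DW16}.

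\begin{definition}
A \emph{pointed algebra} of a variety $\cl{V}$ is a pair $\langle\alg{A},\theta\rangle$, where $\alg{A}\in\cl{V}$ is finite and $\theta$ is a proper meet-irreducible congruence of $\alg{A}$. We write $\langle\alg{A},\theta\rangle\preccurlyeq\langle\alg{B},\eta\rangle$ if $h^{-1}[\eta]\subseteq\theta$ for some homomorphism $h\colon\alg{A}\to\alg{B}$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $\cl{V}$ be a finitely based locally finite variety whose pointed algebras are well-quasi-ordered by $\preccurlyeq$. Then every subquasivariety $\cl{K}$ of $\cl{V}$ is finitely based.
\end{theorem}

\begin{proof}
For finite $\alg{A}\in\cl{V}$, let $\kappa_{\alg{A}}$ be the least congruence with $\alg{A}/\kappa_{\alg{A}}\in\cl{K}$. Any homomorphism $h\colon\alg{A}\to\alg{B}$ satisfies $\kappa_{\alg{A}}\subseteq h^{-1}[\kappa_{\alg{B}}]$. Therefore
\[
U=\{\langle\alg{A},\theta\rangle:\kappa_{\alg{A}}\not\subseteq\theta\}
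\]
is upward closed, so it is generated by finitely many pairs $\langle\alg{A}_i,\theta_i\rangle$. Choose $\langle a_i,b_i\rangle\in\kappa_{\alg{A}_i}\setminus\theta_i$. Let $q_i$ be the quasi-equation whose variables are the elements of $A_i$, whose premises are the operation tables of $\alg{A}_i$, and whose conclusion is $a_i=b_i$. It holds in an algebra iff all homomorphisms from $\alg{A}_i$ into that algebra identify $a_i$ with $b_i$. In particular, it holds in $\cl{K}$.

Let $\alg{B}\in\cl{V}\setminus\cl{K}$ be finite. As $\kappa_{\alg{B}}$ is not the identity relation, it is not contained in some meet-irreducible congruence $\eta$. Then $\langle\alg{B},\eta\rangle\in U$, so $h^{-1}[\eta]\subseteq\theta_i$ for some $i$ and some $h\colon\alg{A}_i\to\alg{B}$. Now $h(a_i)\neq h(b_i)$, so $q_i$ fails in $\alg{B}$. By local finiteness, the $q_i$ axiomatize $\cl{K}$ relative to $\cl{V}$.
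\end{proof}

Consider finite sequences over the well-ordered set $\omega\cup\{\infty\}$. For such sequences $\alpha=\alpha_1\dots\alpha_k$ and $\beta$, write $\alpha\gap\beta$ if $\beta$ can be cut into $k$ consecutive non-empty \emph{runs}, such that every entry of the $i$th run is at least $\alpha_i$. This is a quasi-order, in which the empty sequence is comparable only with itself. The next lemma is a version of the one-dimensional gap theorem; see \cite{SS85,Gor89}, and \cite{Kri89} for trees. We prove it in the form that we need.

\begin{lemma}\label{lem:gap}
The relation $\gap$ is a well-quasi-order.
\end{lemma}

\begin{proof}
For $\varepsilon,\delta\in\{0,1\}$, write $\alpha\gap_{\varepsilon\delta}\beta$ if $\alpha\gap\beta_0$ for some (possibly empty) contiguous segment $\beta_0$ of $\beta$, which must be initial if $\varepsilon=1$ and final if $\delta=1$. These are quasi-orders, and $\gap_{11}$ is $\gap$.

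Suppose that $\alpha=\sigma\mu\tau$ and $\beta=\sigma'\mu'\tau'$, where $\mu$ and $\mu'$ are single entries, and $\mu'$ is a least entry of $\beta$. Then
\begin{equation}\label{eq:glue}
\text{if $\sigma\gap_{\varepsilon0}\sigma'$, $\mu\leqslant\mu'$ and $\tau\gap_{0\delta}\tau'$, then $\alpha\gap_{\varepsilon\delta}\beta$.}
\end{equation}
Indeed, the entries of $\beta$ between the segments used for $\sigma$ and for $\tau$ include $\mu'$ and are all at least $\mu$, so they form a run for $\mu$.

We show by induction on $\varepsilon+\delta$ that $\gap_{\varepsilon\delta}$ is a wqo. If not, choose a bad sequence $\alpha^0,\alpha^1,\dots$ in which each term is as short as possible, given its predecessors. At most one term is empty. Write each of the others as $\alpha^i=\sigma^i\mu^i\tau^i$, where $\mu^i$ is a least entry.

We claim that the $\sigma^i$ are well-quasi-ordered by $\gap_{\varepsilon0}$. For $\delta=1$, this follows from the induction hypothesis. Let $\delta=0$, and suppose that $\sigma^{i_0},\sigma^{i_1},\dots$ is bad. Discarding an initial segment, we may assume that $i_0$ is the least index occurring. Since $\sigma^i\gap_{\varepsilon0}\alpha^i$ for all $i$, the sequence
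\[
\alpha^0,\dots,\alpha^{i_0-1},\sigma^{i_0},\sigma^{i_1},\dots
\]
is bad, contrary to the choice of $\alpha^{i_0}$. This proves the claim.

By symmetry, the $\tau^i$ are well-quasi-ordered by $\gap_{0\delta}$. So the hypotheses of (\ref{eq:glue}) hold for $\alpha^i$ and $\alpha^j$, for some $i<j$, a contradiction.
\end{proof}

\section{De Morgan Monoids and Sugihara Monoids}\label{sec:DMM}

A \emph{De Morgan monoid} $\langle A;\cdot,\wedge,\vee,\neg,e\rangle$ consists of a commutative monoid and a distributive lattice, with a unary operation $\neg$, satisfying
\[
\neg\neg x=x,\qquad x\leqslant x^2,\qquad x\cdot y\leqslant z\iff\neg z\cdot y\leqslant\neg x.
\]
We abbreviate $\neg e$ as $f$, $\neg(x\cdot\neg y)$ as $x\to y$, $x\to e$ as $x^*$, and $x\to x$ as $|x|$. Then $x\cdot y\leqslant z$ iff $y\leqslant x\to z$. Elements below $e$ are \emph{negative}, and on these elements $\cdot$ coincides with $\wedge$. De Morgan monoids form a congruence distributive and congruence permutable variety. Their congruences correspond to the lattice filters $F$ containing $e$, where $a$ and $b$ are identified iff $a\to b,\,b\to a\in F$; see \cite{GJKO07}.

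A De Morgan monoid is \emph{semilinear} if it is a subdirect product of \emph{chains} (totally ordered algebras). In that case, a proper congruence is meet-irreducible iff its factor algebra is a chain. An algebra is \emph{negatively generated} if its negative elements generate it.

\emph{Sugihara monoids} are the De Morgan monoids satisfying $x^2=x$. They are semilinear and negatively generated, and are called \emph{odd} when $f=e$. The basic examples are the chain $\alg{Z}$ of all integers, with $e=0$, and the chain $\alg{Z}^*$ of nonzero integers, with $e=1$. In both, $\neg a=-a$, while $a\cdot b$ is the factor with the greater absolute value, or $a\wedge b$ in the case of a tie. The term $|x|$ computes the absolute value. The subalgebra of $\alg{Z}$ on the integers from $-k$ to $k$ is $\alg{S}_{2k+1}$, and for $k>0$ the corresponding subalgebra of $\alg{Z}^*$ is $\alg{S}_{2k}$. Up to isomorphism, these are all the finite totally ordered Sugihara monoids \cite{AB75,Dun70}.

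A \emph{generalized Sugihara monoid} is a semilinear idempotent commutative residuated lattice $\langle D;\cdot,\to,\wedge,\vee,e\rangle$ in which $x^{**}=x$ whenever $e\leqslant x$. Its \emph{reflection} $\refl(\alg{D})$, a construction originating with Meyer, is the De Morgan monoid that extends $\alg{D}$ by a copy $D'$ of $D$ and two bounds $\bot,\top$. For $a,b\in D$, we have
\[
\bot<a<b'<\top,\qquad\neg a=a',\qquad a\cdot b'=(a\to b)',\qquad a'\cdot b'=\top,
\]
while $\bot\cdot x=\bot$ for all $x$, and $\top\cdot x=\top$ for $x\neq\bot$. Here $f=e'>e$ and $\bot=\neg(f^2)$. The reflection of a trivial algebra is called $\alg{C}_4$.

Given a totally ordered odd Sugihara monoid $\alg{S}$ and a De Morgan monoid $\alg{A}$, the \emph{rigorous extension} $\alg{S}[\alg{A}]$ of \cite{WR22} replaces the element $e$ of $\alg{S}$ by the subalgebra $\alg{A}$. Each $a\in A$ compares with each $s\in S\setminus\{e\}$ as $e$ did, and $a\cdot s=s$. The operations are otherwise inherited.

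Let $\cl{N}$ be the class of negatively generated semilinear De Morgan monoids. We need the following results, recorded in \cite[Thms.~6.1, 6.2, 7.8, 7.20, 7.22; Cors.~6.10, 7.23]{WR22}. The description of idempotent chains behind (iii) and (iv) is due to \cite{Raf07,GJM20}.

\begin{theorem}\label{thm:WR}
Let $\alg{S}$ range over totally ordered odd Sugihara monoids, and $\alg{D}$ over totally ordered generalized Sugihara monoids.
\begin{enumerate}
\item $\cl{N}$ is a finitely based locally finite variety, whose $n$-generated chains have at most $6n+4$ elements. It contains all Sugihara monoids and all algebras $\alg{S}[\refl(\alg{D})]$, and each of its finite chains is of one of these kinds.
\item If $\alg{S}_0$ and $\alg{D}_0$ are subalgebras of $\alg{S}$ and $\alg{D}$, then $\alg{S}_0[\refl(\alg{D}_0)]$ is a subalgebra of $\alg{S}[\refl(\alg{D})]$.
\item In $\alg{D}$, we have $x\cdot y\in\{x,y\}$, and $x\to y$ is $x^*\vee y$ if $x\leqslant y$, and $x^*\wedge y$ otherwise. The order and $^*$ determine $\alg{D}$.
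\item The finite algebras $\alg{D}$ are exactly those obtained from some $\alg{S}_{2j+1}$ by inserting a finite, possibly empty, chain immediately below each $c\leqslant e$. Here $c^*=\neg c$ for $c\in S_{2j+1}$, and $x^*=\neg c$ for each $x$ in the chain inserted below $c$.
\end{enumerate}
\end{theorem}

\section{Words and Trees}\label{sec:trees}

We first describe the finite chains in $\cl{N}$, together with their quotients and subalgebras. This plays the role that \cite[Thm.~6.5]{WR22} plays for idempotent residuated lattices.

\begin{definition}
Let $\alg{C}\in\cl{N}$ be a finite chain, let $a_1<\dots<a_l$ be its elements strictly below $e$, and put $z=f\wedge\neg(f^2)$. The \emph{word} of $\alg{C}$ has length $l$, and its letter in position $i$ is
\[
\begin{array}{lll}
\lo\ \text{ if }a_i<z,\quad&\lb\ \text{ if }a_i=z=f,\quad&\lr\ \text{ if }a_i=z\neq f,\\[2pt]
\lc\ \text{ if }z<a_i=a_i^{**},\quad&\lnn\ \text{ if }z<a_i\neq a_i^{**}.&
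\end{array}
\]
A set $P$ of positions is \emph{closed} if it contains any position with letter $\lb$ or $\lr$, and if, with each $\lnn$-position, it contains the next $\lc$-position, when there is one.
\end{definition}

\begin{lemma}\label{lem:words}
Let $\alg{C}$ be as above.
\begin{enumerate}
\item The words of finite chains in $\cl{N}$ are exactly $\lo^k$, $\lo^k\lb$ and $\lo^k\lr w$, where $k\in\omega$ and $w\in\{\lc,\lnn\}^*$. The word determines the chain up to isomorphism.
\item The congruences of $\alg{C}$ form a chain $\theta_0\supsetneq\dots\supsetneq\theta_l$. On negative elements, $\theta_k$ identifies $a_{k+1},\dots,a_l,e$ and nothing else. The word of $\alg{C}/\theta_k$ consists of the first $k$ letters of the word of $\alg{C}$.
\item The set $\{a_i:i\in P\}\cup\{e\}$ is the set of negative elements of a subalgebra of $\alg{C}$ iff $P$ is closed. The word of that subalgebra is the subword in the positions $P$.
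\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a Sugihara monoid $z=f$, so $\alg{S}_{2k+1}$ has word $\lo^k$ and $\alg{S}_{2k+2}$ has word $\lo^k\lb$. In $\alg{S}_{2k+1}[\refl(\alg{D})]$, we have $z=\bot$, so the word is $\lo^k\lr w$. In the terms of Theorem~\ref{thm:WR}(iv), $w$ lists the elements of $\alg{D}$ strictly below $e$, with $\lnn$ for the inserted elements and $\lc$ for the others. So $w$ is arbitrary, and it determines $\alg{D}$. Note that if position $i$ has letter $\lnn$, then $a_i^{**}$ is the element in the next $\lc$-position, or is $e$ if there is no such position.

(ii) Put $a_{l+1}=e$, and let $\theta_k$ correspond to the filter generated by $a_{k+1}$. These are all the filters containing $e$. For negative $a,b$, we have $a_{k+1}\leqslant a\to b$ iff $a\wedge a_{k+1}\leqslant b$, which gives the second assertion. The negative elements of a homomorphic image are the images of negative elements. For $i\leqslant k$, the elements $z$ and $a_i^{**}$ are negative, so the way in which they compare with $a_i$ is unchanged in $\alg{C}/\theta_k$. Finally, if $a_i=z\neq f$, then $f>e$, so $z$ and $f$ remain distinct. The first $k$ letters are therefore preserved.

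(iii) Subalgebras contain $z$ and are closed under $^{**}$, so $P$ must be closed. Conversely, let $P$ be closed. If $\alg{C}$ is a Sugihara monoid, then $e$ and the elements $a_i,\neg a_i$ ($i\in P$) form the required subalgebra. Otherwise, let $\alg{C}=\alg{S}[\refl(\alg{D})]$. Let $S_0$ consist of $e$ and the elements $a_i,\neg a_i$ for the $\lo$-positions $i\in P$. Let $D_0$ consist of $e$ and the elements $a_i,a_i^*$ for the $\lc$- and $\lnn$-positions $i\in P$. Then $D_0$ is closed under $^*$, so it is a subuniverse of $\alg{D}$, by Theorem~\ref{thm:WR}(iii), and $\alg{S}_0[\refl(\alg{D}_0)]$ is as required. Letters are preserved in subalgebras, as their definitions are quantifier-free.
\end{proof}

For finite $\alg{A}\in\cl{N}$, let $T(\alg{A})$ be the set of congruences $x$ for which $\alg{A}/x$ is a chain. We call them \emph{nodes}, and say that $y$ is \emph{above} $x$ if $y\subseteq x$. By Lemma~\ref{lem:words}(ii), $T(\alg{A})$ is a tree, whose \emph{root} is the total congruence. The other nodes are the proper meet-irreducible congruences. The \emph{letter} of such a node $x$ is the last letter of the word of $\alg{A}/x$. That word is then spelled by the path from the root to $x$, and its length is the \emph{depth} of $x$. The root and the $\lo$-nodes are called \emph{plain}. Note that $\lb$-nodes are leaves, and that only $\lc$- and $\lnn$-nodes lie strictly above an $\lr$-node.

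For Sugihara monoids, these trees and the following theorem are closely related to the finite part of the duality of Fussner and Galatos \cite{FG19}.

\begin{definition}\label{def:map}
A \emph{tree map} $\varphi\colon T(\alg{B})\to T(\alg{A})$ preserves the root and treats each node $x$, with parent $x^-$, in one of two ways:
\begin{enumerate}
\item $x$ is \emph{used}: $\varphi(x)$ is a child of $\varphi(x^-)$, with the same letter as $x$;
\item $x$ is \emph{skipped}: $\varphi(x)=\varphi(x^-)$.
\end{enumerate}
All $\lb$- and $\lr$-nodes must be used. A $\lc$-node $x$ must be used whenever $\varphi(x^-)$ is an $\lnn$-node.
\end{definition}

\begin{theorem}\label{thm:maps}
For finite $\alg{A},\alg{B}\in\cl{N}$, the tree maps $T(\alg{B})\to T(\alg{A})$ are exactly the functions $x\mapsto h^{-1}[x]$, where $h\colon\alg{A}\to\alg{B}$ is a homomorphism.
\end{theorem}

\begin{proof}
The last two sentences of Definition~\ref{def:map} say precisely that, on each path from the root, the used positions form a closed set.

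Given $h$, consider a path $x_0,\dots,x_l$ from the root of $T(\alg{B})$. The image of $\alg{A}$ in $\alg{B}/x_l$ determines a closed set $P$, by Lemma~\ref{lem:words}(iii). Its image in $\alg{B}/x_k$ then determines $P\cap\{1,\dots,k\}$, and is isomorphic to $\alg{A}/h^{-1}[x_k]$. So $h^{-1}[x_k]$ is a node, whose word is the subword in these positions. As $h^{-1}[x_k]\subseteq h^{-1}[x_{k-1}]$, it follows that $x_k$ is used if $k\in P$, and skipped otherwise.

Conversely, let $\varphi$ be a tree map and $x\in T(\alg{B})$. The used positions on the path to $x$ form a closed set and spell the word of $\alg{A}/\varphi(x)$. By Lemma~\ref{lem:words}(i),(iii), there is an embedding $\alg{A}/\varphi(x)\to\alg{B}/x$ that sends the $i$th strictly negative element to the element in the $i$th used position. It induces a homomorphism $h_x\colon\alg{A}\to\alg{B}/x$ with kernel $\varphi(x)$.

Let $x$ have parent $x^-$. Both $h_{x^-}$ and the composite of $h_x$ with the projection $\alg{B}/x\to\alg{B}/x^-$ factor through $\alg{A}/\varphi(x)$. By Lemma~\ref{lem:words}(ii), they agree on the negative elements of this chain, so they are equal, by negative generation.

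The join of two nodes, as congruences, is their last common ancestor. So, by the Chinese Remainder Theorem, for each $a\in A$ there exists $h(a)\in B$ with $h(a)/x=h_x(a)$ for all nodes $x$. Since the nodes intersect in the identity relation, $h$ is a well defined homomorphism, and $h^{-1}[x]=\varphi(x)$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $T$ be a finite rooted tree with letters on its non-root nodes, in which the path to each node $x$ spells the word of a chain $\alg{C}_x\in\cl{N}$. Then $T\cong T(\alg{A})$ for some subdirect product $\alg{A}$ of the $\alg{C}_x$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:words} provides surjections $\alg{C}_x\to\alg{C}_{x^-}$, each of which sends some element other than $e$ to $e$. Let $\alg{A}$ consist of the families in $\prod_x\alg{C}_x$ that are compatible with these maps. A compatible family on a union of paths from the root always extends to $T$, so the product is subdirect.

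Let $\pi_x$ be the kernel of the projection onto $\alg{C}_x$. By congruence distributivity, each meet-irreducible congruence of $\alg{A}$ contains some $\pi_x$, so it is $\pi_y$ for some $y$ on the path to $x$. It remains to show that $\pi_x\not\subseteq\pi_y$ when $y$ is not on that path. Let $u$ be the first node on the path to $y$ that is not on the path to $x$. Some member of $A$ has value $e$ all along the path to $x$, but not at $u$, and hence not at $y$. It is identified with $e$ by $\pi_x$, but not by $\pi_y$.
\end{proof}

\section{Quasivarieties of Semilinear De Morgan Monoids}\label{sec:main}

Each $w\in\{\lc,\lnn\}^*$ is uniquely a concatenation of \emph{complete blocks} $\lnn^j\lc$, followed by a possibly empty \emph{final block} $\lnn^j$.

\begin{lemma}\label{lem:varieties}
Every subvariety of $\cl{N}$ is finitely based.
\end{lemma}

\begin{proof}
Associate with a finite chain its number of $\lo$'s, the letter following them (if any), the list of lengths of its complete blocks, and the length of its final block. By Lemma~\ref{lem:words}(i),(iii) and Higman's Lemma, the finite chains in $\cl{N}$ are well-quasi-ordered by embeddability.

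If a subvariety were not finitely based, there would be an infinite strictly descending sequence $\cl{V}_0\supsetneq\cl{V}_1\supsetneq\cdots$ of subvarieties of $\cl{N}$. By local finiteness, we could choose finite chains in the differences $\cl{V}_i\setminus\cl{V}_{i+1}$, and these would form a bad sequence.
\end{proof}

\begin{theorem}\label{thm:wqo}
Let $\cl{V}$ be a subvariety of $\cl{N}$ that omits $\alg{Z}^*$ or omits $\alg{Z}[\alg{C}_4]$. Then the pointed algebras of $\cl{V}$ are well-quasi-ordered by $\preccurlyeq$.
\end{theorem}

\begin{proof}
The algebra $\alg{Z}^*$ is a directed union of chains with words $\lo^k\lb$, and $\alg{Z}[\alg{C}_4]$ is a directed union of chains with words $\lo^k\lr$. So there exists $m\in\omega$ such that, for one of the letters $\lb,\lr$, no node of a finite member of $\cl{V}$ has a word consisting of at least $m$ $\lo$'s followed by that letter. Let $\mathtt{s}$ be the other of the two letters.

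We give each plain node and each $\lnn$-node $x$ a \emph{label} $\lambda(x)$. If $x$ is an $\lnn$-node, $\lambda(x)$ is the distance to the nearest $\lc$-node above $x$. If $x$ is plain of depth at least $m$, it is the distance to the nearest $\mathtt{s}$-node above $x$. In both cases $\lambda(x)=\infty$ if there is no such node. If $x$ is plain of depth $d<m$, then, by downward recursion,
\[
\lambda(x)=\langle X,\ \{\lambda(x'):x'\text{ is an $\lo$-child of }x\}\rangle,
\]
where $X$ is the set of letters from $\{\lb,\lr\}$ that occur among the children of $x$. This label lies in $L_d$, where
\[
L_m=\omega\cup\{\infty\}\quad\text{and}\quad L_d=\mathcal{P}(\{\lb,\lr\})\times\mathcal{P}(L_{d+1}).
\]
We order the first factor by equality and the second by (\ref{eq:smyth}). Then each $L_d$ is a bqo.

Let $\alg{A},\alg{B}\in\cl{V}$ be finite. Say that $y\in T(\alg{A})$ \emph{supports} $x\in T(\alg{B})$ if some function from the nodes above $x$ to $T(\alg{A})$ sends $x$ to $y$ and obeys the rules of Definition~\ref{def:map} at all nodes strictly above $x$.

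\smallskip
\noindent\emph{Claim.} The node $y$ supports $x$ in each of the following cases:
\begin{enumerate}
\item both are $\lb$-nodes, or $y$ has letter $\lr$ or $\lc$ and $x$ has letter $\lr$, $\lc$ or $\lnn$;
\item both are $\lnn$-nodes, and $\lambda(y)\leqslant\lambda(x)$;
\item both are plain of depth at least $m$, and $\lambda(y)\leqslant\lambda(x)$;
\item both are plain of the same depth $d<m$, and $\lambda(y)\leqslant\lambda(x)$.
\end{enumerate}

In case (i), the constant function will do.

Call the $\lc$-nodes \emph{stops} in case (ii), and the $\mathtt{s}$-nodes stops in case (iii). On any path upward from $x$ or $y$, the nodes before the first stop, apart from the starting node, all have letter $\lnn$ in case (ii) and $\lo$ in case (iii). If $\lambda(x)=\infty$, the constant function will again do. Otherwise, take a path $y=y_0,\dots,y_j$ to a stop, where $j=\lambda(y)$. Send a node at distance $i$ above $x$ to $y_j$ if it lies above a stop that is above $x$, and to $y_{\min(i,j-1)}$ otherwise. The first stop on a path from $x$ is at distance at least $\lambda(x)\geqslant j$, so its parent is sent to $y_{j-1}$, and it is used. Later nodes are skipped, as permitted in (i). Earlier nodes are used with the correct letter, or are skipped $\lnn$- or $\lo$-nodes.

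For (iv), we use downward induction on $d$. Send each $\lb$- or $\lr$-child of $x$ to a child of $y$ with the same letter, and continue by (i). Send each $\lo$-child $x'$ of $x$ to an $\lo$-child $y'$ of $y$ with $\lambda(y')\leqslant\lambda(x')$, and continue by the induction hypothesis or by (iii). This proves the Claim.

\smallskip
Now let $\langle\alg{A},y\rangle$ be a pointed algebra of $\cl{V}$, and let $y_0,\dots,y_k$ be the plain nodes on the path to $y$. Its \emph{profile} has five components:
\begin{itemize}
\item[(a)] the tuple of labels $\lambda(y_d)$ with $d\leqslant k$ and $d<m$;
\item[(b)] the sequence $\lambda(y_m),\dots,\lambda(y_k)$, which is empty if $k<m$;
\item[(c)] the letter that follows $y_k$ on the path, or a blank if $y_k=y$;
\item[(d)] the list which gives, for each complete block on the path, the sequence of labels of its $\lnn$-nodes;
\item[(e)] the sequence of labels of the final block.
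\end{itemize}
The last two are empty unless (c) is $\lr$. We compare tuples (a) only when they have equal length, and then coordinatewise. We use $\gap$ for (b) and (e), equality for (c), and Higman's order over $\gap$ for (d). By Lemma~\ref{lem:gap}, profiles are well-quasi-ordered.

Suppose that the profile of $\langle\alg{A},y\rangle$ is below that of $\langle\alg{B},x\rangle$. By Theorem~\ref{thm:maps}, it suffices to find a tree map $\varphi\colon T(\alg{B})\to T(\alg{A})$ with $\varphi(x)=y$.

We first define $\varphi$ on the path to $x$, with values on the path to $y$. Send each plain node of depth $d<m$ to $y_d$. The comparison in (b) cuts the remaining plain nodes into runs; send these runs to $y_m,\dots,y_k$, respectively. Send the $\lb$- or $\lr$-node, if present, to its counterpart. The comparisons in (d) and (e) match each block on the path to $y$ with a block on the path to $x$, in order, and final block with final block. In a matched block, send the runs of $\lnn$-nodes to the corresponding $\lnn$-nodes, and the closing $\lc$-node, if any, to its counterpart. Skip every node of an unmatched block. This last step is permitted, because the current value of $\varphi$ is then an $\lr$- or $\lc$-node.

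So far, $\varphi$ obeys Definition~\ref{def:map}, and $\varphi(x)=y$. By the Claim, $\varphi(u)$ supports $u$ for every $u$ on the path to $x$. For each such $u$, fix a function witnessing this. Use it to define $\varphi$ at the nodes off the path whose last ancestor on the path is $u$. The rules for tree maps involve only a node and its parent, so the result is a tree map.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\cl{V}$ be a variety of negatively generated semilinear De Morgan monoids.
\begin{enumerate}
\item If $\cl{V}$ contains both $\alg{Z}^*$ and $\alg{Z}[\alg{C}_4]$, then it has $2^{\aleph_0}$ subquasivarieties.
\item Otherwise, every subquasivariety of $\cl{V}$ is finitely based, so there are only countably many of them.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (ii) follows from Lemma~\ref{lem:varieties} and Theorems~\ref{thm:wqo} and~\ref{thm:criterion}.

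For (i) and $n\geqslant1$, let $T_n$ be the tree consisting of a path $y_0,\dots,y_n$ of plain nodes, together with one further child of each $y_i$. That child has letter $\lb$ if $i$ is even, and $\lr$ if $i$ is odd. By Lemma~\ref{lem:realize}, we may identify $T_n$ with $T(\alg{A}_n)$ for some finite $\alg{A}_n\in\cl{V}$.

Let $\varphi\colon T_k\to T_n$ be a tree map, where $k\neq n$, and let $x_0,\dots,x_k$ be the plain nodes of $T_k$. Each $\varphi(x_i)$ is plain, and the further child of $x_i$ must be used. So $\varphi(x_i)=y_j$ for some $j$ of the same parity as $i$. Consequently no node is skipped, and $\varphi(x_i)=y_i$ for all $i$. It follows that $k<n$, and that no value of $\varphi$ is above $y_n$.

The kernel of a homomorphism $h\colon\alg{A}_n\to\alg{A}_k$ is the intersection of the congruences $h^{-1}[x]$, $x\in T_k$. By Theorem~\ref{thm:maps} and the previous paragraph, none of these is contained in $y_n$ when $k\neq n$. As $y_n$ is meet-prime in the finite distributive congruence lattice of $\alg{A}_n$, it contains no intersection of such kernels. Thus, $\alg{A}_n$ does not embed into a product of algebras $\alg{A}_k$ with $k\neq n$. Distinct subsets of $\{\alg{A}_n:n\geqslant1\}$ therefore generate distinct quasivarieties.
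\end{proof}

In particular, the varieties generated by $\alg{Z}^*$ and by $\alg{Z}[\alg{C}_4]$ each have only countably many subquasivarieties, whereas their join has $2^{\aleph_0}$.

\section{Sugihara Algebras and R-Mingle}\label{sec:RM}

The variety of \emph{Sugihara algebras} is generated by the $\wedge,\vee,\to,\neg$ reduct of $\alg{Z}$. It is finitely based and locally finite, and its finite subdirectly irreducible members are the reducts of the $\alg{S}_n$, $n\geqslant2$ \cite{Dun70,BD86}. Its homomorphisms need not preserve neutral elements, but the following standard observation will suffice.

\begin{lemma}\label{lem:reduct}
Every finite Sugihara algebra $\alg{A}$ is the reduct of a unique Sugihara monoid, which has the same congruences.
\end{lemma}

\begin{proof}
Put $x\cdot y=\neg(x\to\neg y)$ and $e=\bigwedge_{a\in A}|a|$. In each subdirectly irreducible factor, $e$ becomes the least absolute value, which is the neutral element of the relevant $\alg{S}_n$. So the expansion is a subdirect product of Sugihara monoids. Neutral elements are unique, and adding a term operation and a constant does not affect congruences.
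\end{proof}

\begin{theorem}\label{thm:sugihara}
Every quasivariety of Sugihara algebras, and every quasivariety of Sugihara monoids, is finitely based.
\end{theorem}

\begin{proof}
The variety of Sugihara monoids omits $\alg{C}_4$, so Theorems~\ref{thm:wqo} and~\ref{thm:dichotomy}(ii) apply to it. (Here one can take $m=0$ in the proof of the former, so that no bqo is involved.) By Lemma~\ref{lem:reduct}, each pointed Sugihara algebra is the reduct of a pointed Sugihara monoid. Homomorphisms between the expansions are also homomorphisms between the reducts, so $\preccurlyeq$ is a wqo on pointed Sugihara algebras. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

The logics $\RM$ and $\RMt$ are algebraized by Sugihara algebras and Sugihara monoids, respectively \cite{BP89,GJKO07}. A rule is \emph{valid} in an algebra if it preserves \emph{designated} elements, i.e., those with $|a|\leqslant a$. In a Sugihara monoid, these are the elements $a\geqslant e$. The finitary extensions of each logic form a lattice dual to the lattice of subquasivarieties, and finite axiomatizability transfers in both directions.

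\begin{corollary}\label{cor:RM}
Every finitary extension of $\RM$ or of $\RMt$ is finitely axiomatizable, and its derivable rules form a decidable set. Each of the two logics has exactly $\aleph_0$ finitary extensions, and these satisfy the ascending chain condition.
\end{corollary}

\begin{proof}
Finite axiomatizability follows from Theorem~\ref{thm:sugihara}. It implies countability and the chain condition, while the $\alg{S}_n$ generate infinitely many varieties. By Theorem~\ref{thm:WR}(i) and Lemma~\ref{lem:reduct}, an $n$-generated algebra of either kind is a subdirect product of $n$-generated chains with at most $6n+4$ elements, so its size is computably bounded. A rule in $n$ variables can therefore be tested in the finitely many models of the finite basis within this bound.
\end{proof}

A rule is \emph{admissible} in a logic if its theorems are closed under the rule, i.e., if the rule is valid in the free algebras. A \emph{basis} for the admissible rules is a set of admissible rules from which all the others are derivable over the logic. Corollary~\ref{cor:RM} guarantees a finite basis, and Theorem~\ref{thm:maps} allows us to exhibit one.

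\begin{theorem}\label{thm:admissible}
The following two rules form a basis for the admissible rules of $\RM$, and also for those of $\RMt$:
\[
\textup{(R1)}\ \ \frac{\neg(|p|\to|q|)}{s}
\qquad\quad
\textup{(R2)}\ \ \frac{(|p|\to|s|)\vee\big(\neg(|p|\to|q|)\wedge\neg(|q|\to|s|)\big)}{|p|\to|s|}.
\]
\end{theorem}

\begin{proof}
For absolute values $u,v$ in $\alg{S}_n$, the element $u\to v$ is $v$ if $u\leqslant v$, and $-u$ otherwise. So $u\to v$ is designated iff $u\leqslant v$, and $\neg(u\to v)$ is designated iff $u>v$ or $u=v=0$.

No substitution instance of the premise of (R1) is a theorem, as it fails in $\alg{S}_2$. So (R1) is admissible. For (R2), suppose that $|\alpha|\to|\gamma|$ is not a theorem, where $\alpha,\gamma$ are formulas. Then $|\alpha|>|\gamma|$ under some valuation into some $\alg{S}_n$. Collapsing all smaller absolute values than $|\alpha|$, we get a valuation into some $\alg{S}_{2k+1}$ with $|\alpha|=1$ and $|\gamma|=0$. Lift the values of the variables along the surjection $\alg{S}_{2k+2}\to\alg{S}_{2k+1}$. Then $|\alpha|=2$ and $|\gamma|=1$. No absolute value lies strictly between these, and $0$ is absent. So, whatever is substituted for $q$, the premise of the corresponding instance of (R2) is not a theorem.

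It remains to show that every nontrivial finite algebra $\alg{A}$ validating both rules embeds into a product of free algebras. By Lemma~\ref{lem:reduct}, we may treat all finite algebras as Sugihara monoids. We claim that
\begin{equation}\label{eq:child}
\text{every plain node of $T(\alg{A})$ has a $\lb$-child.}
\end{equation}
For a plain node $x$, of depth $k$, that has no $\lb$-child, define $q\in A$ as follows. In $\alg{A}/y$, its value is $\neg a_{k+1}$ if $y$ is strictly above $x$, and $e$ otherwise; here $a_i$ is the $i$th strictly negative element of $\alg{A}/y$. These values are compatible, because $\alg{A}/x$ is odd, so $q$ exists by the Chinese Remainder Theorem. All children of $x$ are $\lo$-nodes, so $q>e$ at the nodes strictly above $x$.

If $x$ is the root, then $\neg(|q|\to|e|)$ is designated, contradicting (R1). Otherwise, define $p\in A$ similarly, with value $\neg a_k$ at the nodes above $x$ (including $x$), and $e$ elsewhere. Put $s=e$. At nodes not above $x$, we have $p=s$. At $x$, we have $p>q=s=0$. Strictly above $x$, we have $p>q>s=e$. The premise of (R2) is thus designated in $\alg{A}$, while its conclusion fails at $x$. This proves (\ref{eq:child}).

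Now fix $y\in T(\alg{A})$, and let $\alg{F}$ be a finitely generated free algebra, in the signature concerned, that maps onto $\alg{A}/y$. Surjections preserve neutral elements, so some $x\in T(\alg{F})$ has the same word as $y$. Map the path to $x$ onto the path to $y$, using every node. Off that path, skip every $\lo$-node, and send each $\lb$-node to a $\lb$-child of the image of its parent. That image is plain, so (\ref{eq:child}) applies. This defines a tree map, and Theorem~\ref{thm:maps} yields a homomorphism $\alg{A}\to\alg{F}$ whose kernel is contained in $y$. As $y$ varies, these homomorphisms separate the elements of $\alg{A}$.
\end{proof}

\end{document}
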